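# Every sequence of dispersing billiards loses memory exponentially fast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demers and Liverani proved cone contraction and exponential loss of memory for sequences of finite horizon dispersing billiard maps that stay close to a fixed map over long blocks of time. We remove the closeness assumption: the table may change arbitrarily at every collision. For loss of memory we also remove the finite horizon assumption. As a consequence we obtain a Berry–Esseen bound of order $\log n/\sigma_n$ for all sequences. The proof does not use the ergodicity or mixing of any individual billiard.

## 1. Introduction

Fix $K\in\mathbb N$ and positive numbers $\ell_1,\dots,\ell_K,\tau_*,\mathcal K_*,E_*$. Consider tables $\mathbb T^2\setminus\bigcup_{i\le K}B_i$ such that:

- each $B_i$ is convex, with perimeter $\ell_i$ and curvature in $[\mathcal K_*,\mathcal K_*^{-1}]$;
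- each $\partial B_i$ has $C^3$ norm at most $E_*$;
- distinct scatterers, lifted to $\mathbb R^2$, are at distance at least $\tau_*$.

Let $\mathcal F$ be the family of their collision maps. They all act on
$$M=\bigsqcup_i M_i,\qquad M_i=(\mathbb R/\ell_i\mathbb Z)\times[-\pi/2,\pi/2],$$
and preserve the probability measure $\mu$ proportional to $\cos\varphi\,dr\,d\varphi$. Infinite horizon is allowed. The subfamily $\mathcal F_{\rm fin}$ with free flights at most $\tau_*^{-1}$ is the family of [DL1].

For $T_1,T_2,\ldots\in\mathcal F$ put
$$T_{n,m}=T_n\circ\dots\circ T_{m+1},\qquad \mathcal L_nh=h\circ T_{n,0}^{-1}.$$
We write $|\cdot|_\alpha$ for the $C^\alpha$ norm and $|\cdot|_1$ for the Lipschitz norm.

### Previous results

Stenlund, Young and Zhang [SYZ] proved exponential loss of memory in a related model with slowly moving scatterers. Random compositions of maps close to one fixed billiard are treated in [DZ2, DPZ].

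The strongest result for the present model is due to Demers and Liverani [DL1, Theorem 2.3]. They construct cones $\mathcal C_{c,A,L}(\delta)$ and find $N$, $\kappa>0$ and $\chi<1$ such that
$$\mathcal L_n\mathcal C_{c,A,L}(\delta)\subset\mathcal C_{\chi c,\chi A,\chi L}(\delta)\qquad(n\ge N),$$
*provided $T_1,\dots,T_n\in\mathcal F_{\rm fin}$ are all $\kappa$-close to one map*. Loss of memory follows for *admissible* sequences, which are concatenations of such blocks [DL1, Theorems 2.7 and 2.8]. The 2026 survey [DL3, Theorem 5.7] quotes the cone theorem in abbreviated form and refers to [DL1] for its proof.

For admissible sequences, [DL2] proves a central limit theorem with error $O(n\sigma_n^{-3}\log^2\sigma_n)$, assuming that the standard deviation satisfies $\sigma_n\gtrsim n^{1/3}\log n$.

These results do not cover alternation between two tables that are far apart, or an independent choice between them at each collision. The closeness hypothesis is needed in [DL1] because the proof perturbs the known mixing of a single map.

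### New results

**Theorem A.** For $\alpha\in(0,1/3]$ there are $C>0$ and $\theta<1$ such that, for **every** sequence in $\mathcal F$, all $n\geq0$ and all $f,g\in C^\alpha(M)$,
$$\Big|\int f\cdot g\circ T_{n,0}\,d\mu-\mu(f)\mu(g)\Big|\le C\theta^n|f|_\alpha|g|_\alpha .$$
Moreover, for every homogeneous stable curve $W\in\mathcal W$ (see §2) and every $\psi\in C^\alpha(W)$,
$$\Big|\int_W\big(\mathcal L_nf-\mu(f)\big)\psi\,dm_W\Big|\le C\theta^n|f|_\alpha|\psi|_\alpha ,$$
where $m_W$ is arclength.

In the next theorem we follow the convention of [DL1] that $n$ runs over multiples of a fixed integer $\bar n$.

**Theorem B.** Let the cone parameters satisfy the conditions of [DL1, §5.3]. There are $C$, $n_0$ and $\chi_0,\theta<1$ such that, for **every** sequence in $\mathcal F_{\rm fin}$ and $n\ge n_0$,
$$\mathcal L_n\mathcal C_{c,A,L}(\delta)\subset\mathcal C_{\chi_0c,\;\chi_0A,\;1+C\theta^n}(\delta).$$
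In particular, [DL1, Theorem 2.3] holds with the closeness hypothesis deleted.

**Theorem C.** Let $f\in C^\alpha(M)$ be a probability density, and let $g_j$ be real functions with $\sup_j|g_j|_\alpha<\infty$. For any sequence in $\mathcal F$, put $S_n=\sum_{j<n}g_j\circ T_{j,0}$, and let $\sigma_n^2$ be its variance under $f\,d\mu$. Whenever $\sigma_n>0$,
$$\sup_{x\in\mathbb R}\Big|\mathbb P\Big(\frac{S_n-\mathbb ES_n}{\sigma_n}\le x\Big)-\Phi(x)\Big|\le \frac{C\log(n+1)}{\sigma_n}.$$
Here $\Phi$ is the standard normal distribution function, and $C$ does not depend on the sequence of maps.

Thus the central limit theorem holds as soon as $\sigma_n/\log n\to\infty$. Since $\sigma_n^2=O(n)$ in [DL2], the error also improves on that of [DL2] wherever the latter applies.

We do not treat the maps of [SYZ], which need not preserve $\mu$. Our constants come from no compactness argument and can in principle be computed, but they are very poor.

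### Method

The $L^2$ energy of a mollification of $\mathcal L_tf$ is almost decreasing in $t$, so it is almost constant over some long time interval. In the middle of that interval we obtain a function that is almost constant along both stable and unstable leaves. A finite-time form of the Hopf–Sinai argument (Proposition 7) shows that such a function is almost constant. Lasota–Yorke inequalities then give the exponential rate.

Sections 2 and 3 adapt known tools: the geometry in [CM] and the norms of Demers and Zhang [DZ1, DZ2]. We include proofs because we need uniformity over all sequences with no horizon bound. Lemma 6 is a sequential version of Sinai's tail bound [Si, LW]. The main new steps are Propositions 7 and 9.

## 2. Uniform geometry

Constants $C,c>0$ never depend on the maps or on their number. Scatterers are lifted to the plane.

For $x\notin\partial M$, let $\tau(x)$ be the distance along the ray of $x$ to its first contact with a scatterer. Let $S_T^+$ be the closed set consisting of $\partial M$ and the points whose first contact is tangential. Put
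$$S_T^+(L)=\{x\in S_T^+\setminus\partial M:\tau(x)\le L\}.$$
The involution $(r,\varphi)\mapsto(r,-\varphi)$ conjugates $T$ to $T^{-1}$. It defines $S_T^-$ and $S^-_T(L)$, and gives every statement below a time-reversed version.

The map $T:M\setminus S_T^+\to M\setminus S^-_T$ is a $C^2$ diffeomorphism. Write $T(r,\varphi)=(r_1,\varphi_1)$, and let $\mathcal K,\mathcal K_1$ be the curvatures at the two collisions. Then [CM, Chapter 2]
$$-\cos\varphi_1\,dr_1=(\tau\mathcal K+\cos\varphi)\,dr+\tau\,d\varphi,\qquad d\varphi_1=\mathcal K_1dr_1-\mathcal K\,dr-d\varphi. \tag{1}$$

An *unstable arc* is a $C^1$ curve with slopes in $[\mathcal K_*,\mathcal K_*^{-1}+\tau_*^{-1}]$. A *stable arc* has the opposite slopes. By (1), every nonzero vector with $dr\,d\varphi\ge0$ is mapped to a vector with unstable slope, and
$$|d\varphi_1|\ge\Big(1+\frac{\mathcal K_*\tau}{\cos\varphi_1}\Big)|d\varphi|\ge\Lambda|d\varphi|,\qquad\Lambda:=1+\mathcal K_*\tau_*. \tag{2}$$
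On stable, unstable and vertical arcs, $|d\varphi|$ is comparable to arclength. A stable and an unstable arc meet in boundedly many points. On a connected set avoiding $S_T^+$ the target scatterer is fixed, so $\tau$ varies by at most $C$.

The *homogeneity lines* are $|\varphi|=\pi/2-k^{-2}$, $k\ge k_0$. Let $\mathbb S$ be their union with $\partial M$. The components of $M\setminus\mathbb S$ are *strips*. An arc is *homogeneous* if its interior lies in one strip.

**Lemma 1.**

(a) $\tau(x)\le C/\cos^2\varphi(x)$. For $x\notin S_T^+$, also $\tau(x)\le C/\cos^2\varphi(Tx)$.

(b) For $L\ge\tau_*$, the set $S_T^+(L)$ is covered by at most $CL$ stable arcs.

(c) If $x$ is the midpoint of an unstable arc of length $2\varepsilon$ avoiding $S_T^+\cup\mathbb S$, then $\operatorname{dist}(x,S_T^+\cup\mathbb S)\ge c\varepsilon$.

*Proof.* By Blaschke's rolling theorem, a scatterer contains a disc of radius $\rho=\mathcal K_*$ tangent at any prescribed boundary point. By Minkowski's theorem, for a unit vector $v$ and $h>0$ there is $w\in\mathbb Z^2\setminus\{0\}$ with $|w\cdot v^\perp|<h$ and $0\le w\cdot v\le1/h$.

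(a) Let the ray $q+tv$ leave $B$. Let $o$ be the centre of the inner disc at $q$, and take $h=\rho(1-|\sin\varphi|)\ge\frac\rho2\cos^2\varphi$. The projection of $o+w$ to the line of the ray lies in $B+w$ and has parameter $t=w\cdot v-\rho\cos\varphi$. Parameters in $[-\rho\cos\varphi,0]$ give points of $B$, so $0<t\le 1/h$. The second bound follows by time reversal.

(b) Take a free segment of length $\tau$ and direction $v$. Choose $w$ for $h=\rho$, so that $|w|\le C$, and put $s=|w\cdot v^\perp|$.

Suppose $s>0$. Take an inner disc centred within distance $1$ of the midpoint of the segment. Its translate by some $jw$ with $|j|\le1/s$ has centre at distance less than $\rho$ from the line. Hence $\tau/2\le1+C/s$.

In all cases $\tau s\le C$. So $\tau v$ lies within distance $C$ of one of boundedly many lines $\mathbb Rw$. Therefore at most $CL$ scatterers can be reached from a given one by flights of length at most $L$. The rays from one scatterer tangent to another form two arcs of slope $-\mathcal K-\cos\varphi/\tau$, and these are stable.

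(c) Each point of $S_T^+\setminus\partial M$ is interior to a stable arc contained in $S_T^+$, obtained by sliding the tangency point. Since $S_T^+$ is closed, this arc continues to a decreasing Lipschitz curve in $S_T^+$ joining the two boundary circles. If such a curve, or a horizontal line, enters the rectangle spanned by the given unstable arc, then it meets that arc. ∎

**Lemma 2.** Let $V$ be a vertical segment, or an unstable arc of curvature at most $B$, on which $T_{n,0}$ is smooth. Then $T_{n,0}V$ has curvature at most $C(1+\Lambda^{-3n}B)$. If $T_{j,0}V$ is homogeneous for $1\le j\le n$, then the logarithm of the Jacobian of $T_{n,0}$ along $V$ oscillates by at most $C_B|T_{n,0}V|^{1/3}$.

*Proof.* By (1), the slope $v$ transforms according to
$$v_1=\mathcal K_1+\cos\varphi_1\Big(\tau+\frac{\cos\varphi}{\mathcal K+v}\Big)^{-1},\qquad\Big|\frac{dr_1}{dr}\Big|=\frac{\tau(\mathcal K+v)+\cos\varphi}{\cos\varphi_1}.$$
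Since $|d\tau|\le|dr|+|dr_1|\le C|dr_1|$, differentiation gives
$$\Big|\frac{dv_1}{dr_1}\Big|\le C+\frac{\cos^2\varphi_1\cos\varphi}{(\mathcal K_*\tau_*+\cos\varphi)^3}\Big|\frac{dv}{dr}\Big|.$$
A product of $j$ consecutive coefficients is at most $C\Lambda^{-3j}$. This proves the curvature bound.

Next, $\log(\tau(\mathcal K+v)+\cos\varphi)$ is uniformly Lipschitz in $r_1$, and $\log\cos\varphi_1$ is uniformly $\frac13$-Hölder on strips. Summing over the steps with (2) proves the distortion bound.

For a vertical segment, use instead $v_1=\mathcal K_1+\cos\varphi_1/\tau$ and $|dr_1/d\varphi|=\tau/\cos\varphi_1$ at the first step. ∎

Let $\mathcal W$ be the set of homogeneous stable arcs of length at most $\delta_0$ and curvature at most $\bar B$. Each $W\in\mathcal W$ is a graph over an $r$-interval $I_W$.

Define $\mathcal G_n(W)$ by pulling $W$ back successively under $T_n,\dots,T_1$. At each step, cut at singularities and homogeneity lines, and divide arcs longer than $\delta_0$ into arcs of length in $[\delta_0/2,\delta_0]$. We ignore the countably many cut points.

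Let $V\subset T_{n,0}^{-1}W$ be an arc on which $T_{n,0}$ is smooth, with $T_{j,0}V$ homogeneous for $0\le j\le n$. Let $t_V:I_V\to I_W$ be the induced map, and put
$$J_V=\sup|t_V'|,\qquad \psi_V=(\psi\circ t_V)\,|t_V'|.$$
By (2) and Lemma 2, for $\eta\le1/3$,
$$J_V\le C\Lambda^{-n},\qquad J_V|V|\le C|T_{n,0}V|,\qquad|\psi_V|_\eta\le CJ_V\Big(\sup_{t_V(I_V)}|\psi|+\Lambda^{-\eta n}|\psi|_\eta\Big). \tag{3}$$

**Lemma 3.** For suitable $\bar B,k_0,\delta_0$ there are $n_1$ and $\theta_0<1$ such that, for all $W\in\mathcal W$,
$$\mathcal G_n(W)\subset\mathcal W\quad(n\ge n_1),\qquad\sum_{V\in\mathcal G_n(W)}J_V\le C(|W|+\theta_0^n)\quad(n\ge0).$$

*Proof.* The inclusion follows from Lemma 2 for large $\bar B$. For the sum we verify Chernov's one-step expansion in the metric $|d\varphi|$. We do this in reversed time, for an unstable arc $W$ with $|W|\le\delta_0$.

*For given $k_0$ and small $\delta_0$, at most one component of $TW$ meets the central strips $|\varphi|<\pi/2-k_0^{-2}$.* Suppose $x,y\in W$ are mapped there. Their flights are bounded by Lemma 1(a). For small $\delta_0$, all rays from $W$, ignoring other obstacles, cross both target scatterers transversally and in the same order. So the targets coincide.

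The segments between those of $x$ and $y$ sweep a thin region. It is bounded by these two free segments and by arcs of the source and the target. A third scatterer meeting the region would lie inside it, which is impossible for small $\delta_0$. So $W$ is not cut between $x$ and $y$.

The central piece contributes at most $\Lambda^{-1}$ to the sum of inverse Jacobians. By Lemma 1(b), at most $CL$ components of $W\setminus S_T^+$ contain a flight of length in $[L,2L]$. By Lemma 1(a), the noncentral strips met by their images have $k\ge\max(k_0,cL^{1/4})$. By (2), each such piece contributes at most $C/(Lk^2)$.

Summing over $k$ and dyadic $L$ gives $C\log k_0/k_0$, with $C$ independent of $k_0$. So the total is at most some $\theta_0<1$ when $k_0$ is large.

Let $Z_n$ be the sum in the statement, computed in the metric $|d\varphi|$. Arcs produced by subdivision have length at least $\delta_0/2$, so by (3) they contribute at most $C|W|$. Hence $Z_{n+1}\le\theta_0Z_n+C|W|$. ∎

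Below, $\bar B,k_0,\delta_0$ matter only through Lemma 3. The arguments therefore apply to any subfamily of $\mathcal F$ and any choice of these constants for which its conclusions hold.

### Leaves

Given $T_1,\dots,T_m$ with $m\geq1$, write $x_j=T_{j,0}x$. Let $O^s$ be the open set of full measure on which
$$x_j\notin S^+_{T_{j+1}}\quad(0\le j<m),\qquad x_j\notin\mathbb S\quad(1\le j\le m).$$
On $O^s$ the function $b(x)=r(x_m)$ is $C^2$. The components of its level sets are the *stable leaves*. They are stable arcs of bounded curvature, and $T_{m,0}$ maps each to a vertical segment of length at most $C\Lambda^{-m}$. We do not cut leaves at the homogeneity lines at time $0$.

Reversing time, any finite sequence of past maps defines a set $O^u$, a function $a$ (the $r$-coordinate at the initial time), and *unstable leaves*.

Let $J(x)$ be the Jacobian of $T_{m,0}$ along the stable leaf. Then
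$$|\nabla b(x)|=\frac{|\det DT_{m,0}(x)|}{J(x)}=\frac{\cos\varphi(x)}{J(x)\cos\varphi(x_m)}.$$
By Lemma 2, for $x,y$ on a homogeneous piece of a stable leaf,
$$|\nabla b(x)|\le e^{C|x-y|^{1/3}}|\nabla b(y)|. \tag{4}$$
The same holds for $a$ on unstable leaves.

## 3. Norms and Lasota–Yorke inequalities

Fix $0<\beta<\alpha\le1/3$, $0<q<1$ and $0<\gamma\le\min(q/3,\alpha-\beta)$. With curves ranging over $\mathcal W$, define
$$|h|_w=\sup_{W,\;|\psi|_\alpha\le1}\Big|\int_Wh\psi\,dr\Big|,\qquad\|h\|_s=\sup_{W,\;|\psi|_\beta\le1}|W|^{-q}\Big|\int_Wh\psi\,dr\Big|,$$
$$\|h\|_u=\sup_{W^1,W^2,\;|\psi|_\alpha\le1}d^{-\gamma}\Big|\int_{W^1}h\psi\,dr-\int_{W^2}h\psi\,dr\Big|,\qquad\|h\|=\|h\|_s+\|h\|_u .$$
Test functions $\psi$ are functions of $r$. In $\|h\|_u$, the two curves lie in the same strip and over the same interval, and $d>0$ is their maximal vertical distance. Clearly $|h|_w\le C\|h\|\le C|h|_\alpha$.

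Functions $h$ are Borel. As in [DL1], they and their images are understood to be integrable on these curves and with respect to $\mu$. Theorems A and C involve only bounded functions.

**Proposition 4.** There is $\sigma<1$ such that, for every sequence and $n\ge n_1$,
$$|\mathcal L_nh|_w\le C|h|_w,\qquad\|\mathcal L_nh\|\le C\sigma^n\|h\|+C|h|_w .$$

*Proof.* We have
$$\int_W\mathcal L_nh\,\psi\,dr=\sum_{V\in\mathcal G_n(W)}\int_Vh\psi_V\,dr.$$
The weak bound follows from (3) and Lemma 3. For any family of pulled-back arcs, Hölder's inequality and (3) give
$$\sum J_V|V|^q\le C\Big(\sum|T_{n,0}V|\Big)^q\Big(\sum J_V\Big)^{1-q}. \tag{5}$$

*Stable norm.* Let $|\psi|_\beta\le1$. If $|W|\le\theta_0^n$, then (5) bounds the integral by $C\theta_0^{(1-q)n}|W|^q\|h\|_s$.

Otherwise $\sum J_V\le C|W|$. Write $\psi_V=(\psi-c_V)_V+c_V|t_V'|$, where $c_V$ is a value of $\psi$ on $t_V(I_V)$. The first term has $C^\beta$ norm at most $CJ_V\Lambda^{-\beta n}$, and the second has $C^\alpha$ norm at most $CJ_V$. In both cases we obtain
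$$\|\mathcal L_nh\|_s\le C\big(\theta_0^{(1-q)n}+\Lambda^{-\beta n}\big)\|h\|_s+C|h|_w. \tag{6}$$

*Unstable norm.* Take $W^1,W^2$ over $I$ at distance $d$, and $|\psi|_\alpha\le1$. If $d$ exceeds a small constant, or if $|I|\le\sqrt d$, then (6) bounds both integrals by $Cd^\gamma\|h\|_s$. Otherwise the curvature bound implies that the slopes of $W^1$ and $W^2$ differ by at most $C\sqrt d$.

Fix a large constant $A_0$. Call $x\in W^1$ *good* if, for each $0\le j\le n$, its $j$-th preimage is at arclength more than $A_0d$ from:

- the ends of the $j$-th generation arc containing it;
- the points where that arc meets $S^-_{T_{n-j}}$, if $j<n$.

The good points pull back to a single, possibly empty, subarc $U$ of each $V\in\mathcal G_n(W^1)$. By Lemma 1(a,b) with $L=d^{-2/3}$, the condition at step $j$ removes length at most $C(Ld+L^{-1/2})\le Cd^{1/3}$ from each $j$-th generation arc. By Lemma 3, the points of $W^1$ that are not good have total length at most $Cnd^{1/3}$.

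Consider the unstable leaves defined by $T_1,\dots,T_n$. Suppose the leaf of $x$ ends within arclength $\varepsilon$ of $x$. By (2), some preimage of $x$ is then within $C\varepsilon$ of the corresponding singularity set or of $\mathbb S$. By Lemma 1(c), the leaf of a good point therefore extends at least $cA_0d$ on both sides. For large $A_0$ it meets $W^2$ at a point $H(x)$ within $Cd$ of $x$.

The map $H$ is injective, and it is $C^1$ on each $T_{n,0}U$. The arc $\tilde U=T_{n,0}^{-1}H(T_{n,0}U)$ lies over $I_U$, in the same strip as $U$, at vertical distance at most $C\Lambda^{-n}d$. After subdividing $I_U$ into boundedly many intervals, we may assume $U,\tilde U\in\mathcal W$.

We have $|t_U-t_{\tilde U}|\le Cd$. Also, $1/t_U'$ and $1/t_{\tilde U}'$ are the derivatives of $a$ along $W^1$ at $x$ and along $W^2$ at $H(x)$. By (4), the bounded curvature of leaves, and the slope estimate,
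$$|t'_{\tilde U}/t'_U-1|\le Cd^{1/3}. \tag{7}$$
So $\psi_U-\psi_{\tilde U}$ has supremum at most $CJ_Ud^\alpha$ and $C^\alpha$ norm at most $CJ_U$. By interpolation, its $C^\beta$ norm is at most $CJ_Ud^{\alpha-\beta}$. Hence
$$\sum_U\Big|\int_Uh\psi_U\,dr-\int_{\tilde U}h\psi_{\tilde U}\,dr\Big|\le C\Lambda^{-\gamma n}d^\gamma\|h\|_u+Cd^{\alpha-\beta}\|h\|_s .$$

It remains to treat the leftover subarcs of $\mathcal G_n(W^1)$ and $\mathcal G_n(W^2)$. Their images have total length at most $Cnd^{1/3}$; for $W^2$ this uses (7).

Their Jacobians also have bounded sum. On the side of $W^1$ there are at most two leftover arcs per element. On the side of $W^2$, an element meets only finitely many $\tilde U$, because these have Jacobians comparable to its own and $\sum J_{\tilde U}\le C$. Each leftover arc is thus either a whole element, or adjoins an end of some $\tilde U$ with comparable Jacobian.

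By (5), the leftover arcs contribute at most $Cnd^{q/3}\|h\|_s$. Therefore
$$\|\mathcal L_nh\|_u\le C\Lambda^{-\gamma n}\|h\|_u+Cn\|h\|_s. \tag{8}$$

Choose $N\ge n_1$ so that the decaying coefficients in (6) and (8) are at most $1/4$ for $n\ge N$. For small $\lambda>0$, the equivalent norm $\|h\|'=\|h\|_s+\lambda\|h\|_u$ satisfies
$$\|\mathcal L_nh\|'\le\tfrac12\|h\|'+C|h|_w\qquad(N\le n<2N).$$
Iterating over blocks and using the weak bound completes the proof. ∎

### Mollification

Let $\omega$ be a smooth even probability density supported in the unit disc, with $\hat\omega\ge0$; a convolution square will do. Put $\omega_\varepsilon=\varepsilon^{-2}\omega(\cdot/\varepsilon)$ and $M^\varepsilon=\{|\varphi|\le\pi/2-\sqrt\varepsilon\}$. On each cylinder define
$$P_\varepsilon h=\omega_\varepsilon*(h\mathbf 1_{M^\varepsilon}).$$

**Lemma 5.** For small $\varepsilon$ the following hold.

(a) $\big|\int h\cdot g\circ T_{n,0}\,d\mu\big|\le C|h|_w\big(|g|_\infty+\Lambda^{-\alpha n}|g|_\alpha\big)$ for $n=0$ and for $n\ge n_1$.

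(b) $|h-P_\varepsilon h|_w\le C\varepsilon^\gamma\|h\|$.

(c) $|P_\varepsilon h|_1\le C_\varepsilon\min\big(|h|_w,\|h\|_{L^1(\mu)}\big)$.

(d) If $h$ is real and $|h|\le1$, then $|P_\varepsilon h|\le1$, $|P_\varepsilon h|_1\le C/\varepsilon$, and
$$\mu\big((P_\varepsilon h)^2\big)\le\mu(h\,P_\varepsilon h)+C\sqrt\varepsilon.$$

*Proof.* (a) Write the integral as $\int\mathcal L_nh\,g\,d\mu$, and foliate each strip by parallel segments in $\mathcal W$. On the $k$-th strip, $|\cos\varphi|_\alpha\le Ck^{-2}$. Apply (3) and Lemma 3, and sum over $k$.

(b) Let $W\in\mathcal W$, $|\psi|_\alpha\le1$, and $v=(v_1,v_2)$ with $|v|\le\varepsilon$. We compare $\int_Wh\psi\,dr$ with $\int_W(h\mathbf 1_{M^\varepsilon})(\cdot+v)\,\psi\,dr$.

Remove arcs of length $C\sqrt\varepsilon$ from both ends of $W$, leaving a possibly empty arc $W'$. Strips meeting $M^\varepsilon$ have width at least $c\varepsilon^{3/4}$. So the translates of the removed arcs meet $M^\varepsilon$ in boundedly many homogeneous pieces. All end pieces therefore contribute $O(\varepsilon^{q/2}\|h\|_s)$.

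The arc $W'+v$ lies in $M^\varepsilon$ and in the strip of $W$, at vertical distance $O(\varepsilon)$ from a subarc of $W$. Replacing it by that subarc costs $C\varepsilon^\gamma\|h\|_u$. Replacing $\psi(\cdot-v_1)$ by $\psi$ costs $C\varepsilon^{\alpha-\beta}\|h\|_s$. Now average over $v$.

(c) The bound by $|h|_w$ follows by foliating the finitely many strips that meet $M^\varepsilon$. The $L^1$ bound holds because $\cos\varphi$ is bounded below on $M^\varepsilon$.

(d) The first two bounds are immediate. Put $\phi=\sqrt{\cos\varphi}\,h\mathbf 1_{M^\varepsilon}$. On $M$ we have $|\omega_\varepsilon*\phi-\sqrt{\cos\varphi}\,P_\varepsilon h|\le C\sqrt\varepsilon$. Since $0\le\hat\omega\le1$, Plancherel's theorem gives $\|\omega_\varepsilon*\phi\|_2^2\le\langle\phi,\omega_\varepsilon*\phi\rangle$ for Lebesgue measure. ∎

## 4. A finite-time Hopf–Sinai argument

**Lemma 6.** For each $\eta>0$ there are $Q_\eta$ and $\varepsilon_\eta>0$ with the following property. For any finite sequence of maps there is a union $\Gamma^s$ of at most $Q_\eta$ stable arcs such that
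$$\mu(E^s(\varepsilon))\le\eta\varepsilon\qquad\text{for all }\varepsilon\le\varepsilon_\eta .$$
Here $E^s(\varepsilon)$ is the set of $x\in O^s$ whose leaf has an endpoint outside $\Gamma^s\cup\partial M$ within arclength $\varepsilon$ of $x$.

*Proof.* Let $z\notin\partial M$ be an endpoint of the leaf of $x$, within arclength $\varepsilon$. There is $j$ such that $T_{j,0}$ is smooth at $z$ and one of the following holds:

1. $j\ge1$ and $z_j$ lies on a homogeneity line, of index $k$ say;
2. $j<m$ and $z_j\in S^+_{T_{j+1}}\setminus\partial M$.

Fix $j$, and suppose the arc from $x_j$ to $z_j$ has length at most $\lambda$. We estimate the measure of such $x$, using the invariance of $\mu$.

In case 1, the points with $k\ge L$ have measure at most
$$C\lambda\sum_{k\ge L}k^{-2}+C\lambda^2\le C\lambda/L+C\lambda^2.$$
The term $C\lambda^2$ covers all lines with $k^{-2}\le\lambda$.

In case 2, suppose $\tau(x_j)\in[L,2L]$. By the time reversal of (2), the next image of the arc has length at most $C\lambda/L$. It ends on $S^-_{T_{j+1}}(2L+C)\cup\partial M$. By Lemma 1, $x_{j+1}$ thus lies in a set of area at most $C\lambda$ on which $\cos\varphi\le CL^{-1/2}$. Summing dyadically, the points with $\tau(x_j)\ge L$ have measure at most $C\lambda L^{-1/2}$.

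In particular, with no restriction on $k$ or $\tau(x_j)$, both cases have measure at most $C\lambda$.

By (2) we may always take $\lambda=C\Lambda^{-j}\varepsilon$. If $\tau(x_i)>L$ for some $i<j$, we may take $\lambda=C\Lambda^{-j}\varepsilon/L$. Fix a large $L$ and discard the points for which any of the following holds:

- $j>L$;
- $\tau(x_i)>L$ for some $i<j$;
- $k>L$ in case 1, or $\tau(x_j)>L$ in case 2.

Summing over $j$, their measure is at most $C\varepsilon L^{-1/2}+C\varepsilon^2$. This is at most $\eta\varepsilon$ for large $L$ and small $\varepsilon$.

For the remaining points, $z_j$ lies on one of $CL$ stable arcs or horizontal lines. The point $z$ is obtained from $z_j$ by at most $L$ backward flights, each of length at most $L+C$. By Lemma 1(b) and (1), the part of a stable arc or horizontal line having such a backward flight pulls back into at most $CL$ stable arcs. So all these $z$ lie on at most $\sum_{j\le L}(CL)^{j+1}$ stable arcs, which do not depend on $\varepsilon$. ∎

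Time reversal gives a union $\Gamma^u$ of unstable arcs and sets $E^u(\varepsilon)$.

**Proposition 7.** For every $\eta>0$ there is $\zeta>0$ with the following property. Take the unstable leaves of any finite sequence in $\mathcal F$ and the stable leaves of any other. Let $F,G:M\to[-1,1]$ be Borel functions such that:

- $F$ oscillates by at most $\zeta$ on each unstable leaf;
- $G$ oscillates by at most $\zeta$ on each stable leaf;
- $\|F-G\|_{L^1(\mu)}\le\zeta$.

Then $F$ is within $\eta$, in $L^1(\mu)$, of a function that is constant on each $M_i$.

*Proof.* Fix a small $\kappa>0$. Constants $C$ in this proof do not depend on $\kappa$. It suffices to show that, for small $\zeta$ and each $i$,
$$\iint_{M_i\times M_i}|F(x)-F(y)|\,dx\,dy\le C\kappa. \tag{9}$$
We work near the rectangle $\Omega=[\kappa,\ell_i-\kappa]\times[-\frac\pi2+\kappa,\frac\pi2-\kappa]$.

Apply Lemma 6 with $\kappa^3$ in place of $\eta$, in both time directions. Cut the arcs of $\Gamma^s$ and $\Gamma^u$ at $r=0$, and extend the pieces to graphs over $\mathbb R$. We obtain at most $Q=Q(\kappa)$ graphs, which we call *walls*. Those covering $\Gamma^s$ are decreasing, and those covering $\Gamma^u$ are increasing. All walls and leaves have slopes of modulus in $[1/\nu,\nu]$, for a fixed $\nu$.

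Let $c_1$ be small and $A_1$ large, depending only on $\nu$. In Step 3 we choose a scale $R\le R_0$, where $R_0$ is small in terms of $\kappa$. Put
$$E=E^s(A_1R)\cup E^u(A_1R)\cup\big(M\setminus(O^s\cap O^u)\big).$$
The part of $E$ within $R$ of $\Omega$ has area at most $C\kappa^2R$. Let $D(p)$ be the disc of radius $c_1R$ about $p$, and let $D'(p)=D(p)\setminus E$.

*Step 1: linked pairs.* Call $(x,y)$ *linked* if the unstable leaf of $x$ and the stable leaf of $y$ meet at a point $z$ that is at arclength less than $A_1R$ from both and at distance more than $\kappa/2$ from $\partial M$. We claim that
$$\iint_{\rm linked}|F(x)-G(y)|\,dx\,dy\le C\zeta/\kappa. \tag{10}$$

Parametrize linked pairs by $\Psi(z,t,t')=(x,y)$, where $t=r(x)-r(z)$ and $t'=r(y)-r(z)$. This is a $C^1$ map on an open set.

The map $(x,y)\mapsto(a(x),r(x),b(y),r(y))$ has Jacobian comparable to $|\nabla a(x)||\nabla b(y)|$. Its composition with $\Psi$ is
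$$(z,t,t')\mapsto(a(z),\,r(z)+t,\,b(z),\,r(z)+t'),$$
whose Jacobian is at most $|\nabla a(z)||\nabla b(z)|$. For small $R_0$, each of the two leaf arcs crosses at most one homogeneity line. So (4) gives $|\det D\Psi|\le C$.

Since $|F(x)-G(y)|\le2\zeta+|F(z)-G(z)|$, the area formula proves (10).

*Step 2: passing a group of walls.* Let $p,p'\in\Omega$ lie on a horizontal line. Translate coordinates so that $p=(0,0)$, and suppose that $p'=(s,0)$ with $R\le s\le2R$. Assume that every wall crossing the line within $A_1R$ of $p$ is decreasing and crosses at abscissa at most $c_1R$. We claim that every $(x,y)\in D'(p)\times D'(p')$ is linked.

Extend the unstable leaf of $x$ and the stable leaf of $y$ to graphs over $\mathbb R$ with the same slope bounds. These graphs meet at a point $z$, and the paths from $x$ and $y$ to $z$ have length $O(R)$. For large $A_1$, the paths are shorter than $A_1R$ and miss all walls that cross the line farther than $A_1R$ from $p$.

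For small $c_1$, the abscissa of $z$ lies between $R/(2+2\nu^2)$ and that of $y$. So the path from $y$ to $z$ lies in
$$\{r\ge R/(2+2\nu^2),\ \varphi\ge-c_1R\}.$$
For small $c_1$, this region lies strictly above the remaining walls.

Thus the path from $x$ avoids $\Gamma^u\cup\partial M$, and the path from $y$ avoids $\Gamma^s\cup\partial M$. Since $x,y\notin E$, neither leaf ends on its path. This proves the claim.

By reflection, the claim also holds with left and right exchanged. It holds as well with increasing and decreasing exchanged, in which case $(y,x)$ is linked. Exchanging the coordinates gives the same statements for vertical lines.

*Step 3: choice of scale.* Each wall crosses each horizontal or vertical line exactly once. Call such a line $\ell$ meeting $\Omega$ *good* if:

1. the part of $E$ within $R$ of $\ell\cap\Omega$ has area at most $\kappa\pi(c_1R)^2$;
2. crossings of increasing walls and crossings of decreasing walls are more than $4A_1R$ apart;
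3. no two crossings are at a distance in $[c_1R,4A_1R]$.

By Fubini's theorem and Markov's inequality, condition 1 fails on a set of lines of measure at most $C\kappa$.

As the line moves, the signed distance between an increasing and a decreasing crossing changes monotonically, at rate at least $2/\nu$. So condition 2 fails on measure at most $CQ^2R$, which is at most $\kappa$ for small $R_0$.

For condition 3, consider the scales $2^{-j}R_0$ with $1\le j\le J:=\lceil Q^2/\kappa\rceil$. On a given line, each pair of crossings rules out at most $C$ of them. Averaging over $j$, we find one scale $R$ for which condition 3 fails on measure at most $CQ^2/J\le C\kappa$, counting horizontal and vertical lines together. Fix this $R$. It satisfies $R\ge2^{-J}R_0$.

*Step 4: chains.* On a good line the crossings form clusters. Each cluster has diameter less than $c_1R$ and involves walls of one type. Different clusters are more than $4A_1R$ apart.

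Let $p,p'\in\Omega$ lie on a good line, at distance more than $4A_1R$ from each other and from all crossings. Join them along the line by at most $C/R$ steps of length in $[R,2R]$, using one point of each intervening cluster as a vertex.

At most one cluster comes within $A_1R$ of any given step. Step 2 applies to that step, with the origin at the end nearer the cluster's chosen vertex, or at either end if there is no such cluster.

By condition 1, each $D'(\cdot)$ along the chain fills at least the fraction $1-\kappa$ of its disc. By (10) and $\|F-G\|_{L^1(\mu)}\le\zeta$, the mean of $|F(x)-F(y)|$ over the product of two consecutive sets $D'(\cdot)$ is at most $C\zeta\kappa^{-1}R^{-4}$. Such means obey the triangle inequality.

Let $\Delta(p,p')$ be the mean of $|F(x)-F(y)|$ over $D(p)\times D(p')$. Sum along the chain, and restore $E$ in the two end discs. This gives
$$\Delta(p,p')\le C\zeta\kappa^{-1}R^{-5}+4\kappa\le5\kappa,$$
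once $\zeta$ is small in terms of $\kappa$ alone.

The excluded pairs on a good line have measure at most $CQR\le\kappa$, and the lines that are not good have measure at most $C\kappa$. So $\Delta$ has mean at most $C\kappa$ over horizontally aligned pairs in $\Omega$, and likewise over vertically aligned pairs.

The triangle inequality through the corner point gives $\iint_{\Omega\times\Omega}\Delta\le C\kappa$. By Fubini's theorem, this integral dominates that of $|F(x)-F(y)|$ over pairs of points at distance at least $R$ from the complement of $\Omega$. This proves (9). ∎

The next lemma ties the components of $M$ together.

**Lemma 8.** If $u,v$ are constant on each $M_i$ and $T\in\mathcal F$, then
$$\max u-\min u\le C\|u-v\circ T\|_{L^1(\mu)}.$$

*Proof.* Call $i,j$ *adjacent* if some open disc disjoint from all scatterers touches a lift of $B_i$ and a different lift of $B_j$. Loops are allowed.

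Such a disc has radius at most $1$, and the chord between the contact points has length at least $\tau_*$. So the chord meets both scatterers at angles bounded below, and stays at distance at least $c$ from all other scatterers. It follows that $\mu(M_i\cap T^{-1}M_j)\ge c$. Hence $|u_i-v_j|\le C\|u-v\circ T\|_{L^1(\mu)}$ for adjacent $i,j$.

The adjacency graph is connected. Indeed, split the indices into two nonempty classes, and take a closest pair of points on scatterers of different classes. The open disc with this pair as diameter meets no scatterer.

The graph also has a closed walk of length three, because an empty disc of maximal radius touches at least three lifts. If it touched only one, or two at non-antipodal points, a small translation would free it. If it touched only two at antipodal points, a translation perpendicular to that diameter would free it, by strict convexity.

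So any two indices are joined by a walk of even length at most $2K+3$. Summing the inequalities along this walk proves the lemma. ∎

## 5. Loss of memory

**Proposition 9.** As $n\to\infty$, $|\mathcal L_nf|_w\to0$, uniformly over all sequences in $\mathcal F$ and all real $f$ with $|f|_1\le1$ and $\mu(f)=0$.

*Proof.* Let $\eta>0$, and let $\varepsilon$ be small in terms of $\eta$. For $t\ge n_1$ put
$$f_t=\mathcal L_tf,\qquad g_t=P_\varepsilon f_t,\qquad e_t=\mu(f_tg_t)\in[-1,1].$$
By Proposition 4 and Lemma 5(b), $\|f_t\|\le C$ and $|f_t-g_t|_w\le C\varepsilon^\gamma$.

Choose $m\ge n_1$ with $\Lambda^{-\alpha m}\le\varepsilon^2$. For $u\ge t+m$ we have $e_u=\mu(f_t\cdot g_u\circ T_{u,t})$. So Lemma 5(a,d) gives
$$\big|e_u-\mu(g_t\cdot g_u\circ T_{u,t})\big|\le C\varepsilon^\gamma\big(1+\Lambda^{-\alpha m}\varepsilon^{-1}\big)\le C\varepsilon^\gamma.$$
Expanding the square and using Lemma 5(d),
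$$\|g_t-g_u\circ T_{u,t}\|_{L^2(\mu)}^2\le e_t-e_u+C\varepsilon^\gamma. \tag{11}$$

Consider the times $i(2m+1)$ with $1\le i\le\lceil\varepsilon^{-\gamma}\rceil+1$. Some consecutive pair $t<u$ satisfies $e_t-e_u\le2\varepsilon^\gamma$. For $s\in\{t+m,t+m+1\}$ put
$$F_s=g_t\circ T_{s,t}^{-1},\qquad G_s=g_u\circ T_{u,s}.$$
By (11), $\|F_s-G_s\|_{L^1(\mu)}\le C\varepsilon^{\gamma/2}$. The oscillation of $F_s$ on the unstable leaves of $T_{t+1},\dots,T_s$ is at most $C\Lambda^{-m}/\varepsilon\le C\varepsilon$. The same bound holds for $G_s$ on the stable leaves of $T_{s+1},\dots,T_u$.

By Proposition 7, each $F_s$ is within $\eta$ of a function that is constant on components. Since $F_{t+m}=F_{t+m+1}\circ T_{t+m+1}$, Lemma 8 shows that $F_{t+m}$ is within $C\eta$ of a constant. The same is then true of $g_t$. Also $|\mu(g_t)|\le C\varepsilon^\gamma$, by Lemma 5(a). Thus
$$\|g_t\|_{L^1(\mu)}\le C(\eta+\varepsilon^\gamma).$$

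Now use a second scale $\varepsilon'$. Apply Lemma 5(b) to $f_t$, and Lemma 5(c) to the two terms of $f_t=(f_t-g_t)+g_t$. We get
$$|f_t|_w\le C\varepsilon'^{\gamma}+C|P_{\varepsilon'}f_t|_\infty\le C\varepsilon'^{\gamma}+C_{\varepsilon'}(\eta+\varepsilon^\gamma).$$
This is as small as we wish if we choose $\varepsilon'$, then $\eta$, then $\varepsilon$. The time $t$ is bounded in terms of $\varepsilon$ alone, and $|f_n|_w\le C|f_t|_w$ for $n\ge t+n_1$. ∎

**Theorem 10.** There are $C$ and $\theta<1$ such that, for every sequence in $\mathcal F$ and $n\ge n_1$,
$$\|\mathcal L_nh-\mu(h)\|\le C\theta^n\|h\|.$$

*Proof.* We may assume that $h$ is real, $\mu(h)=0$ and $\|h\|\le1$. By Lemma 5, the function $f=P_\varepsilon h-\mu(P_\varepsilon h)$ satisfies $|h-f|_w\le C\varepsilon^\gamma$ and $|f|_1\le C_\varepsilon$.

Since $\varepsilon$ is arbitrary, Propositions 4 and 9 show that $|\mathcal L_nh|_w\to0$, uniformly in $h$ and in the sequence. By Proposition 4,
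$$\|\mathcal L_{2n}h\|\le C\sigma^n\|\mathcal L_nh\|+C|\mathcal L_nh|_w\longrightarrow0$$
uniformly. So there is $N$ such that every block of $N$ maps halves the norm of every mean-zero function. The mean is preserved, so we can iterate. A final block of length in $[n_1,n_1+N)$ is bounded by Proposition 4. ∎

**Proof of Theorem A.** For $n<n_1$ both bounds are trivial. For $n\ge n_1$, apply Theorem 10 with $\|f\|\le C|f|_\alpha$. The first bound then follows from Lemma 5(a) with no iterates, applied to $\mathcal L_nf-\mu(f)$. The second follows from the definition of $|\cdot|_w$, since $dm_W/dr$ is uniformly Lipschitz. ∎

## 6. Proof of Theorem B

In this section $a,c,A,L,\delta$ denote the cone parameters of [DL1], and $C$ may depend on them. We use the family $\mathcal F_{\rm fin}$ and the curves of [DL1]. For these, the conclusions of Lemma 3 are [DL1, (H2), Lemma 3.3 and Remark 3.4].

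Take $\alpha,\beta,q$ to be the exponents of the cone. Write $\gamma_0$ for its transversal exponent, and choose our $\gamma\le\gamma_0/2$.

Let $\mathcal D_\eta(W)$ be the set of positive functions on $W$ whose logarithm is $\eta$-Hölder with constant $a$. Write $\bar\psi$ for the arclength mean of $\psi$. Let $[f]_+$ and $[f]_-$ be the supremum and infimum of
$$\frac{\int_Wf\psi\,dm_W}{\int_W\psi\,dm_W}\qquad\text{over }|W|\in[\delta,2\delta],\ \psi\in\mathcal D_\beta(W).$$
The cone is defined by three conditions, one for each of $L$, $A$ and $c$.

**(C1)** $0<[f]_+\le L[f]_-$.

**(C2)** For $|W|\le2\delta$ and $\psi\in\mathcal D_\beta(W)$,
$$\Big|\int_Wf\psi\,dm_W\Big|\le A\delta^{1-q}|W|^q\,\bar\psi\,[f]_-.$$

**(C3)** This condition compares nearby curves, and we need only the following case. Let $W^1,W^2$ have length at most $2\delta$ and lie in one strip, over one interval, at $C^1$ distance $d_1\le\delta$. Let $\psi_i\in\mathcal D_\alpha(W^i)$ be such that the measures $\psi_i\,dm_{W^i}$ have the same projection to the $r$-axis. Then
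$$\Big|\frac1{\bar\psi_1}\int_{W^1}f\psi_1\,dm_{W^1}-\frac1{\bar\psi_2}\int_{W^2}f\psi_2\,dm_{W^2}\Big|\le cA\delta^{1-\gamma_0}d_1^{\gamma_0}[f]_-.$$

We use [DL1, Proposition 5.1 and Lemma 5.4], which are proved there for all sequences in $\mathcal F_{\rm fin}$. They give $\chi_0<1$ and $n_0$ such that, for $f\in\mathcal C_{c,A,L}(\delta)$ and $n\ge n_0$,
$$\mathcal L_nf\in\mathcal C_{\chi_0c,\chi_0A,3L}(\delta),\qquad[\mathcal L_nf]_-\ge\tfrac12[f]_-. \tag{12}$$
So only (C1) has to be improved.

Normalize $[f]_-=1$. We claim that $\|f\|\le C$; compare the equivalence of norms in [DL3].

By subdivision it suffices to consider curves shorter than a small constant. A test function of norm at most $1$ is the difference of $\psi+\lambda$ and $\lambda$. For a fixed large $\lambda$, both of these, divided by $dm_W/dr$, belong to the relevant class $\mathcal D_\eta(W)$. So (C2) gives $\|f\|_s\le C$.

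For $\|f\|_u$ we may assume, as in Proposition 4, that $d$ is small and $|I|\ge\sqrt d$. Then $d_1\le C\sqrt d\le\delta$. For either of the two positive test functions, $\bar\psi_1/\bar\psi_2=|W^2|/|W^1|=1+O(d_1)$. Hence (C2) and (C3) bound the difference of the integrals by $Cd_1^{\gamma_0}\le Cd^\gamma$. This proves the claim.

Theorem 10 now gives
$$\big|[\mathcal L_nf]_\pm-\mu(f)\big|\le C\theta^n\qquad(n\ge n_1).$$
By (12), it follows that $[\mathcal L_nf]_+\le(1+C\theta^n)[\mathcal L_nf]_-$. For $n_0\le n<n_1$ the same inequality follows from (12) after increasing $C$. ∎

The piecewise Hölder functions of [DL1] enter the cone after a constant is added [DL1, §7]. The claim above and Theorem 10 therefore also give [DL1, Theorems 2.7 and 2.8] for all sequences in $\mathcal F_{\rm fin}$.

## 7. Proof of Theorem C

We use the quantitative Marcinkiewicz theorem of Dinh, Ghosh, Tran and Tran [DGTT, Theorem 2.2]. In the form we need, it reads as follows. Let $X$ be a bounded real random variable of variance $1$, with $\mathbb Ee^{zX}\ne0$ for all complex $|z|\le R$. Then the Kolmogorov distance from $X-\mathbb EX$ to the standard normal law is at most
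$$\frac{C}{R}\Big(1+\log^+\log\max_{|z|=R}|\mathbb Ee^{zX}|\Big),$$
where $C$ is universal.

Since $|S_n|\le Cn$, it suffices to find $z_0>0$, independent of $n$ and of the maps, such that $\mathbb Ee^{zS_n}\neq0$ for $|z|\le z_0$. We then take $X=S_n/\sigma_n$ and $R=z_0\sigma_n$.

By Theorem 10, choose $N\ge n_1$ such that every block of at least $N$ maps contracts complex mean-zero functions by the factor $1/4$. For $n<N$, nonvanishing is clear when $z_0$ is small.

Let $N\le n<2N$ and $|z|\le1$. The weight $e^{zS_n}-1$ has $C^\alpha$ norm $O(|z|)$ on each pulled-back arc in the proof of Proposition 4. Its values at corresponding points of $U$ and $\tilde U$ differ by $O(|z|d^\alpha)$, because their orbits stay within $Cd$ of each other. Absorbing the weight into the test functions in that proof gives
$$\big\|\mathcal L_n\big((e^{zS_n}-1)h\big)\big\|\le C|z|\,\|h\|.$$

Put $D=1+\|f-1\|$ and
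$$\mathcal Z=\{h:\ \mu(h)\ne0,\ \|h-\mu(h)\|\le D|\mu(h)|\}.$$
If $h\in\mathcal Z$ and $\mu(h)=1$, then $h'=\mathcal L_n(e^{zS_n}h)$ satisfies
$$\mu(h')=1+O(|z|),\qquad \|h'-\mu(h')\|\le D/4+O(|z|).$$
So for $|z|\le z_0$, with $z_0$ small, every weighted block of length in $[N,2N)$ preserves $\mathcal Z$.

Any $n\ge N$ splits into such blocks, and $f\in\mathcal Z$. Hence
$$\mathbb Ee^{zS_n}=\mu\big(\mathcal L_n(e^{zS_n}f)\big)\neq0. \qquad∎$$
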